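\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vm}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\oB}{\overline B}
\newcommand{\oW}{\overline W}
\newcommand{\oZ}{\overline Z}
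\newcommand{\oDelta}{\overline\Delta}
\newcommand{\oSigma}{\overline\Sigma}
\newcommand{\orho}{\bar\rho}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Wall crossing via semipositivity]{Semipositivity and wall crossing for moduli of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Meng and Zhuang on reduction and wall-crossing morphisms for moduli of stable pairs, allowing log canonical singularities, real coefficients and arbitrary normal bases. The MMP for locally stable families is replaced by an extension theorem for stable pairs, which we derive from semipositivity. The finiteness of the chambers follows by applying the same theorem to one pair of higher dimension.
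\end{abstract}

\maketitle

\section{Introduction}

Hassett \cite{Has03} attached a compactification of the moduli space of pointed curves to each choice of weights on the marked points, and connected these compactifications by morphisms that lower the weights. In higher dimensions the role of weighted curves is played by stable pairs $(X,\sum a_iD_i)$, which have a moduli stack $\cK_\va$ for every coefficient vector $\va$; see \cite{Kol23}. Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP23} extended Hassett's morphisms to degenerations of klt pairs, and Meng and Zhuang \cite{MZ23} extended them to degenerations of log canonical pairs. A recent survey is \cite{DeV26}.

The proof in \cite{MZ23} has three main parts. The first, which is brief, produces the log canonical model of a single pair after its coefficients are lowered. The second develops a minimal model program (MMP) over a singular base, by descending each contraction and each flip from a resolution of the base. The third bounds the number of ample models by an induction on polytopes. The purpose of this article is to show that a single extension theorem can take the place of both the second and the third part.

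\subsection{Main theorems}

Let $(X,\va D)\to B$ be a locally stable family over a normal variety, where $\va D$ stands for $\sum_{i=1}^n a_iD_i$; the definitions are recalled in Section \ref{sec:prelim}. Inequalities between vectors are understood entry by entry. A vector $\vb\in\R^n$ is called \emph{admissible} if $\mathbf 0<\vb\le\va$ and $K_{X/B}+\vb D$ is big on the generic fiber. The next three statements are \cite[Theorems 1.1--1.3]{MZ23}.

\begin{thm}[reduction]\label{main:reduction}
Suppose that the generic fiber of $(X,\va D)\to B$ is a normal pair admitting a log canonical model, and let $\vb$ be admissible. Then $(X,\vb D)\to B$ has a unique log canonical model $(Z_\vb,\vb\Delta_\vb)\to B$. It is a stable family, and so defines a morphism $\Phi_\vb\colon B\to\cK_\vb$.
\end{thm}

We write $\cM_\vb\subseteq\cK_\vb$ for the closure of the image of $\Phi_\vb$, with its reduced structure.

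\begin{thm}[wall crossing]\label{main:wall}
In the situation of Theorem \ref{main:reduction}, every rational polytope $\cP$ of admissible vectors has a finite rational polyhedral decomposition $\cP=\bigcup_i\cP_i$ with the following properties.
\begin{enumerate}
\item As $\vb$ moves in the relative interior $\cP_i^\circ$, the marked family $(Z_\vb;\Delta_\vb)\to B$ and the stack $\cM_\vb$ do not change. We denote them by $(Z_i;\Delta_i)$ and $\cM_i$.
\item If $\cP_j$ is a face of $\cP_i$, then $B\to\cM_j$ is the composite of $B\to\cM_i$ with a morphism $\alpha_{ij}\colon\cM_i\to\cM_j$. This morphism has a lift to the universal families which induces the natural map $Z_i\dashrightarrow Z_j$, and it is unique with these properties.
\end{enumerate}
\end{thm}

On coarse spaces the factorization alone determines $\alpha_{ij}$; see Remark \ref{rem:unique}. The third theorem allows a non-normal generic fiber.

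\begin{thm}\label{main:slc}
Let $(X;D_1,\dots,D_n)\to B$ be a marked family over a normal variety, and let $\cP\subseteq(0,1]^n$ be a rational polytope of coefficient vectors for all of which the family is stable. Put $Z_\vb=X$, and let $\cN_\vb$ be the normalization of $\cM_\vb$. For $\va\ge\vb$ in $\cP$ there are canonical birational morphisms $r_{\va,\vb}\colon\cN_\va\to\cN_\vb$, and $r_{\vb,\vc}\circ r_{\va,\vb}=r_{\va,\vc}$ for $\va\ge\vb\ge\vc$. The conclusions of Theorem \ref{main:wall} hold as well, and the morphisms $\alpha_{ij}$ lift to the normalizations.
\end{thm}

In this case \cite{MZ23} constructs the wall-crossing morphisms only between the normalizations. Our argument gives them on the stacks $\cM_i$ themselves.

\subsection{Other results}

All three theorems rest on the following criterion.

\begin{thm}[see Theorem \ref{thm:extension}]\label{main:extension}
Let $(X,D)\to B$ be a locally stable family over a normal variety with generic point $\eta$, and let $(Z_\eta,\Delta_\eta)$ be a stable pair birational to $X_\eta$, both with rational coefficients. If every log pluricanonical form of $(Z_\eta,\Delta_\eta)$ is one of $(X_\eta,D_\eta)$, then $(Z_\eta,\Delta_\eta)$ extends to a stable family over $B$.
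\end{thm}

The idea is as follows. By properness of the moduli stack, the extension exists over an alteration $B'\to B$. Its pluricanonical direct images are nef, by Fujino's theorem \cite{Fuj18}. Comparison with $X$ exhibits them, locally over $B$, as subbundles of trivial bundles. They therefore cannot vary along a curve contracted by $B'\to B$, and so they descend to $B$.

For the chambers, we show that the canonical rings of the pairs $(X_\eta,\vb D_\eta)$, for rational $\vb\in\cP$, fit together into the canonical ring of one stable pair birational to $X_\eta\times\bP^r$. This adapts the projective bundle trick of \cite[Corollary 1.1.9]{BCHM10}. The point is that the new pair is again obtained by lowering coefficients without making them zero. Theorem \ref{main:extension} extends it over a proper base, and the walls are read off from the degrees of a finite set of generators.

Like \cite{MZ23}, we take as given the moduli theory of \cite{Kol23} and the results on log canonical pairs in \cite{Bir12,HX13,Has19,HH20}. Semipositivity is our one additional input of this depth. Beyond what goes into these results, we need no MMP in families, canonical bundle formula, generalized pairs, gluing theory, weak semistable reduction or bound on extremal rays, and we do not use Hassett's theorem. We do not recover the auxiliary results \cite[Theorems 1.4 and 1.5]{MZ23}, which also cover divisors that are not big. Log abundance has recently been announced in \cite{Ope26}. It concerns the first of the three parts above, and we make no use of it.

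\subsection{Outline}

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:models} treats a single pair, and Section \ref{sec:extension} proves the extension theorem. The chambers are constructed in Section \ref{sec:chambers}. In Section \ref{sec:wall} we pass to the moduli stacks and deduce the main theorems.

\section{Preliminaries}\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic $0$. The letter $\kappa$ denotes the function field of a variety over $k$. Schemes are of finite type over $k$ or $\kappa$, apart from spectra of valuation rings.

\subsection{Notation and conventions}

We follow \cite{KM98,Kol13} for singularities of pairs. Discrepancies $a(F,X,\Delta)$ of a demi-normal pair are computed on the normalization, with the conductor added to the boundary. A \emph{stable pair} is a projective, geometrically connected, semi-log-canonical (slc) pair $(X,\Delta)$ with $K_X+\Delta$ ample. A birational map is an isomorphism between dense open subsets, and $\Delta_Z$ denotes the pushforward of $\Delta$ to a birational model $Z$. An \emph{alteration} is a proper, surjective, generically finite morphism from a normal variety.

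Let $X$ be projective and demi-normal over $\kappa$. A \emph{form of weight $m$} is a rational section of $\omega_X^{\otimes m}$. Birational models have the same forms, and we always regard
\[
R(X,\Delta)_m:=H^0\bigl(X,\cO_X(mK_X+\lfloor m\Delta\rfloor)\bigr)
\]
as a space of forms. If $K_X+\Delta$ is $\R$-Cartier, then
\begin{equation}\label{eq:order}
\ord_F(s)\ge m\cdot a(F,X,\Delta)
\end{equation}
for all $s\in R(X,\Delta)_m$ and all prime divisors $F$ over $X$. Equality holds if $m(K_X+\Delta)$ is Cartier and $s$ is a generator at the center of $F$. These two facts are local on $X$.

\subsection{Models}

Lowering coefficients may destroy the $\R$-Cartier property, so we use a definition that does not require it.

\begin{defi}\label{defi:model}
Let $X\dashrightarrow Z$ be a birational contraction of normal varieties projective over $T$, and let $\Delta\ge0$ be an $\R$-divisor on $X$. We call $Z$ a \emph{log canonical model} of $(X,\Delta)$ over $T$ if $(Z,\Delta_Z)$ is log canonical, $K_Z+\Delta_Z$ is ample over $T$, and
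\begin{equation}\label{eq:model}
a(F,Z,\Delta_Z)\ge-\coeff_F\Delta\qquad\text{for every prime divisor }F\subseteq X.
\end{equation}
\end{defi}

By the negativity lemma \cite[Lemma 3.39]{KM98} the model is unique, and when $K_X+\Delta$ is $\R$-Cartier we have $a(F,Z,\Delta_Z)\ge a(F,X,\Delta)$ for all $F$ over $X$. If $T=\Spec\kappa$, then $R(X,\Delta)=R(Z,\Delta_Z)$ by \eqref{eq:order}.

\subsection{MMP for log canonical pairs}

The two results below are stated over algebraically closed fields in the references. They hold over $\kappa$ by spreading out.

\begin{thm}\label{thm:mmp}
Let $(Y,\Gamma)$ be a log canonical pair, projective over a normal quasi-projective variety $T$, with $K_Y+\Gamma$ big over $T$. It has a log canonical model over $T$ in each of the following cases.
\begin{enumerate}
\item There is an $\R$-divisor $G\ge0$ such that $(Y,\Gamma+G)$ is log canonical and $K_Y+\Gamma+G\sim_{\R,T}0$.
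\item There is an $\R$-divisor $H$, ample over $T$, with $0\le H\le\Gamma$.
\end{enumerate}
\end{thm}

A good minimal model is provided by \cite[Theorem 1.1]{Bir12}, \cite[Theorem 1.6]{HX13} and \cite[Theorem 1.1]{Has19} in case (1), and by \cite[Theorem 1.5]{HH20} in case (2). It can be reached by a birational contraction \cite[Theorem 1.7]{HH20}, and one takes its ample model.

\begin{thm}\label{thm:extract}
Let $(Z,D)$ be a quasi-projective log canonical pair. Any finite set of divisors over $Z$ of negative discrepancy appears on a projective birational $\Q$-factorial model $Y\to Z$ whose crepant boundary is effective.
\end{thm}

Here one takes a $\Q$-factorial dlt modification $(Z',D')$ \cite[Section 10]{Fuj11} and applies \cite[Corollary 1.4.3]{BCHM10} to the klt pair $(Z',(1-\varepsilon)D')$ for small $\varepsilon>0$.

\subsection{Families of stable pairs}\label{ss:families}

A \emph{marked family} $(X;D_1,\dots,D_n)\to S$ over a reduced scheme is a flat projective morphism, with geometrically connected demi-normal fibers of pure dimension $d$, together with effective (possibly zero) divisors $D_h$ such that:
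\begin{enumerate}
\item[(a)] each component of $D_h$ dominates a component of $S$, and the nonempty fibers of $\Supp D_h\to S$ have pure dimension $d-1$;
\item[(b)] $X\to S$ is smooth at the generic points of these fibers;
\item[(c)] $D_h$ is an effective Cartier divisor at these points.
\end{enumerate}
It suffices to test the closed fibers. Over a normal base, (c) follows from (a) and (b) \cite[Theorem 4.4]{Kol23}. Such divisors can be pulled back, and they are determined by their generic fibers. The family $(X,\va D)\to S$ is \emph{locally stable} if $K_{X/S}+\va D$ is $\R$-Cartier and the fibers are slc. It is \emph{stable} if this divisor is also ample over $S$.

\begin{thm}[{\cite[4.1, 4.7, 4.8, 4.54, 4.55]{Kol23}}]\label{thm:kollar}
\leavevmode
\begin{enumerate}
\item Stable families over reduced bases, with fixed $\va\in(0,1]^n$, dimension and volume, are represented by a proper Deligne--Mumford stack. We let $\cK_\va$ be the disjoint union of these stacks.
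\item If $f\colon(X,D)\to B$ is locally stable, $B$ is smooth and $E\subseteq B$ is a smooth divisor, then $(X,D+f^*E)$ is slc.
\item A family $(X,\va D)\to S$ with slc fibers is locally stable if all its pullbacks to spectra of discrete valuation rings are.
\end{enumerate}
\end{thm}

We record some standard consequences.

\begin{lemma}\label{lem:basic}
Let $B$ be a normal variety and $S$ a reduced scheme.
\begin{enumerate}
\item A marked stable pair over $k(B)$ extends to a stable family after an alteration of $B$.
\item An isomorphism between the generic fibers of two stable families over $B$ extends uniquely over $B$.
\item A family $(X,\va D)\to S$ is stable if its pullback by some proper surjection $S'\to S$ is stable.
\item The vectors $\va\in[0,1]^n$ for which a given marked family over $S$ is locally stable form a rational polytope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relevant proper stack has a finite cover by a proper scheme $M$ \cite[Th\'eor\`eme 16.6]{LMB00}. Lift the given point to $M$ over a finite extension $\kappa'$ of $k(B)$, take the closure of its image in $B\times M$, and normalize in $\kappa'$.

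(2) The scheme of isomorphisms is finite over the normal variety $B$.

(3) The fibers are stable. A map from the spectrum of a discrete valuation ring to $S$ lifts to $S'$ after a faithfully flat extension of such rings, and being $\R$-Cartier descends along this extension. Apply Theorem \ref{thm:kollar}(3).

(4) The $\R$-Cartier condition defines a rational affine subspace. On simultaneous log resolutions over a finite stratification of $S$, the slc condition is a finite set of rational affine inequalities.
\end{proof}

Finally we state the semipositivity theorem in the case we need.

\begin{thm}[{\cite[Theorem 1.11]{Fuj18}}]\label{thm:nef}
Let $g\colon(Z,\Delta)\to C$ be a stable family with rational coefficients over a smooth projective curve. If $m>0$ and $\cO_Z(m(K_{Z/C}+\Delta))$ is a $g$-generated line bundle, then its direct image is nef.
\end{thm}

\section{Existence of log canonical models}\label{sec:models}

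In this section we deal with the generic fiber. The result is essentially the big case of \cite[Theorem 3.9]{MZ23}, and the proof is a rearrangement of the one given there. It combines the relative model of \cite[Proposition 19]{Kol18} with the convex combination used in \cite[Lemma 3.3]{MZ23}.

\begin{thm}\label{thm:lower}
Let $X$ be a normal projective variety over $\kappa$, and let $0\le\Delta\le D$ be $\R$-divisors with the same support. If $(X,D)$ has a log canonical model and $K_X+\Delta$ is big, then $(X,\Delta)$ has a log canonical model.
\end{thm}

\begin{proof}
Let $Z$ be the log canonical model of $(X,D)$ and put $A=K_Z+D_Z$. For a prime divisor $F\subseteq X$ set
\[
g_F=\max\{0,\,-a(F,Z,D_Z)-\coeff_F\Delta\}.
\]
If $g_F>0$, then $F\subseteq\Supp D=\Supp\Delta$ by \eqref{eq:model}, and hence $g_F<-a(F,Z,D_Z)$. Theorem \ref{thm:extract} gives a $\Q$-factorial crepant model $(Y_0,D_0)$ of $(Z,D_Z)$ containing these finitely many divisors. The divisor $G_0=\sum g_FF$ on $Y_0$ satisfies $(1+\varepsilon)G_0\le D_0$ for some $\varepsilon>0$.

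By Theorem \ref{thm:mmp}(1), the pair $(Y_0,D_0-G_0)$ has a log canonical model $\pi\colon Y\to Z$ over $Z$. Let $D_1$ and $G$ be the pushforwards of $D_0$ and $G_0$. Then $K_Y+D_1=\pi^*A$ and $-G$ is $\pi$-ample, so the exceptional locus of $\pi$ lies in $\Supp G$. Thus each prime divisor $F\subseteq Y$ is either a divisor on $Z$ or one of those with $g_F>0$. In both cases it is a divisor on $X$, and its coefficient in $D_1-G$ is $\coeff_F\Delta$. Hence $X\dashrightarrow Y$ is a birational contraction and $\Delta_Y=D_1-G$. For every prime divisor $F\subseteq X$ we have
\[
a(F,Y,\Delta_Y)\ge a(F,Y_0,D_0-G_0)\ge a(F,Z,D_Z)+g_F\ge-\coeff_F\Delta.
\]
It is therefore enough to find a log canonical model of the log canonical pair $(Y,\Delta_Y)$.

Choose $0<\delta<1$ with $\pi^*A-\delta G$ ample, and put $\Gamma=D_1-(1+\varepsilon)G\ge0$. For a suitable $t\in(0,1)$,
\[
K_Y+\Delta_Y=\pi^*A-G=t(K_Y+\Gamma)+(1-t)(\pi^*A-\delta G)\sim_\R t(K_Y+\Gamma+H),
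\]
where $H\ge0$ is ample and general, so that $(Y,\Gamma+H)$ is log canonical. The left side is big, being the pushforward of $K_X+\Delta$. By Theorem \ref{thm:mmp}(2), the pair $(Y,\Gamma+H)$ has a log canonical model. The displayed equivalence shows that it is also one for $(Y,\Delta_Y)$.
\end{proof}

\section{Extension of stable pairs}\label{sec:extension}

Throughout this section $B$ is a normal variety with generic point $\eta$.

\subsection{The extension theorem}

Let $f\colon(X,D)\to B$ be a finite disjoint union of locally stable families. A prime divisor on $X$ is \emph{vertical} if it does not dominate $B$. Since $f$ is flat with reduced fibers, a vertical prime divisor maps onto a divisor of $B$, and $f$ is smooth at its generic point. Let $\cR(X/B,D)_m$ be the sheaf whose sections over $U\subseteq B$ are the forms in $R(X_\eta,D_\eta)_m$ that are regular, as sections of $\omega_{X/B}^{\otimes m}$, along all vertical prime divisors over $U$. As $X$ is $S_2$, this is $f_*\cO_X(m(K_{X/B}+D))$ whenever $m(K_{X/B}+D)$ is Cartier.

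\begin{thm}\label{thm:extension}
Let $f\colon(X,D)\to B$ be as above, and let $(Z_\eta,\Delta_\eta)$ be a marked stable pair over $k(B)$ birational to $X_\eta$. Assume that all coefficients are rational, and that $R(Z_\eta,\Delta_\eta)_m\subseteq R(X_\eta,D_\eta)_m$ for all sufficiently divisible $m$. Then $(Z_\eta,\Delta_\eta)$ extends to a stable family $(Z,\Delta)\to B$. Moreover:
\begin{enumerate}
\item $\cR(Z/B,\Delta)_m=R(Z_\eta,\Delta_\eta)_m\cap\cR(X/B,D)_m$ for all such $m$;
\item every vertical prime divisor of $Z$ is the birational transform of a divisor on $X$.
\end{enumerate}
\end{thm}

The proof begins with the discrepancy computation that underlies the separatedness of the moduli of stable pairs.

\begin{lemma}\label{lem:vertical}
Let $f\colon(X,D)\to B$ and $(Z,\Delta)\to B$ be finite disjoint unions of locally stable families, birational over $B$. If $F\subseteq Z$ is a vertical prime divisor, then $a(F,X,D)\ge0$, the discrepancy being computed over the smooth locus of $B$. In particular, local sections of $\cR(X/B,D)$ are regular along $F$, and the sheaves $\cR(X/B,D)$ and $\cR(Z/B,\Delta)$ have the same intersection with $R(X_\eta,D_\eta)\cap R(Z_\eta,\Delta_\eta)$.
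\end{lemma}

\begin{proof}
Let $E\subseteq B$ be the image of $F$. Near the generic point of $E$ we may assume that $B$ and $E$ are smooth and that $\omega_B$ is trivial. The pullback of $E$ has multiplicity one along $F$, so Theorem \ref{thm:kollar}(2) gives
\[
-1\le a(F,X,D+f^*E)=a(F,X,D)-1.
\]
The other assertions follow from \eqref{eq:order}, applied on the total space, and from symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By Lemma \ref{lem:basic}(1), there is an alteration $\varphi\colon B'\to B$ over which the pair extends to a stable family $(Z',\Delta')\to B'$. Fix a sufficiently divisible $m_0$, and let $m$ range over its positive multiples. We may assume that the inclusion in the hypothesis holds, that $L_m=\cO_X(m(K_{X/B}+D))$ is a line bundle, and that $\cO_{Z'}(m(K_{Z'/B'}+\Delta'))$ is a relatively very ample line bundle with no higher cohomology on the fibers. Set
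\[
V_m=R(Z_\eta,\Delta_\eta)_m\cap f_*L_m,\qquad V'_m=\cR(Z'/B',\Delta')_m.
\]
The sheaves $V'_m$ are locally free and commute with base change. We may also assume that $V'_{m_0}$ generates the algebra $\cO_{B'}\oplus\bigoplus_mV'_m$.

\medskip
\noindent\emph{Step 1: $V_m$ is locally free and $\varphi^*V_m=V'_m$.}
Fix $m$. The claim is local on $B$. By \cite[Section 5]{Mum70}, we may assume that there is a map $\cO_B^N\to\cO_B^{N'}$ whose kernel computes the direct image of $L_m$ after every base change. Thus $Q:=R(Z_\eta,\Delta_\eta)_m$ is a subspace of $k(B)^N$. Such kernels are saturated, so
\begin{equation}\label{eq:saturation}
V_m=Q\cap\cO_B^N,\qquad V'_m=\bigl(Q\otimes k(B')\bigr)\cap\cO_{B'}^N.
\end{equation}
For the second equality we have applied Lemma \ref{lem:vertical} to $X\times_BB'$ and $Z'$. For the same reason, it remains valid after any further alteration of $B'$.

Let $\Gamma\subseteq B\times\Gr$ be the closure of the graph of the rational map to the Grassmannian defined by $Q$. Choose an alteration $B''\to B'$ such that $B''\to B$ factors through $\Gamma$. By \eqref{eq:saturation}, the pullback $V''_m$ of $V'_m$ to $B''$ is the pullback of the tautological subbundle on $\Gr$.

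Suppose that $\Gamma\to B$ has a fiber of positive dimension. Since $B''\to\Gamma$ is proper and surjective, some smooth projective curve $C\to B''$ maps nontrivially to $\Gr$. Then $\deg V''_m|_C<0$. But $V''_m|_C$ is nef, by Theorem \ref{thm:nef} for the stable family over $C$. This is a contradiction.

Hence $\Gamma\to B$ is finite and birational, and so it is an isomorphism, because $B$ is normal. By \eqref{eq:saturation}, $V_m\subseteq\cO_B^N$ is the pullback of the tautological subbundle, and $\varphi^*V_m=V'_m$. As $V_m$ is a subbundle, we also see that
\begin{equation}\label{eq:injective}
V_m\otimes k(b)\to H^0(X_b,L_m|_{X_b})\quad\text{is injective for all }b\in B.
\end{equation}

\noindent\emph{Step 2: the stable family.}
By Step 1 and Nakayama's lemma, $V_{m_0}$ generates the algebra $\cO_B\oplus\bigoplus_mV_m$. Let $Z$ be its relative $\Proj$. Then $Z$ is flat over $B$, has generic fiber $Z_\eta$, and $Z\times_BB'=Z'$. Let $\psi\colon Z'\to Z$ be the projection. We mark $Z$ by the closures of the marked divisors of $Z_\eta$, so that $\Supp\Delta=\psi(\Supp\Delta')$.

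We claim that $\Supp\Delta'$ does not move along the fibers of $\varphi$. On the smooth locus $Z^0$ of $Z\to B$, the line bundle $\cO_Z(1)\otimes\omega_{Z/B}^{-m_0}$ has a canonical rational section $\sigma$, and $\psi^*\sigma$ is regular with divisor $m_0\Delta'$. Since $Z^0$ is normal and $\psi$ is proper and surjective, $\sigma$ is regular. Let $b'\in B'$ be a closed point over $b$. By condition (b) of Section \ref{ss:families}, the subset $\Supp\Delta'_{b'}$ of $Z'_{b'}=Z_b$ is the closure of the zero set of $\sigma|_{Z^0_b}$. So it depends only on $b$, as claimed, and it equals $Z_b\cap\Supp\Delta$.

It follows that the markings of $Z$ satisfy (a) and (b), and hence (c). They pull back to the markings of $Z'$, because they do so on the generic fiber. By Lemma \ref{lem:basic}(3), the family $(Z,\Delta)\to B$ is stable. Assertion (1) is now a case of Lemma \ref{lem:vertical}.

\medskip
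\noindent\emph{Step 3: vertical divisors.}
The map $X\dashrightarrow Z$ is given by the linear system $V_{m_0}$; let $U\subseteq X$ be the complement of its base locus. Let $b\in B$ be a point of codimension one. An element of $V_m\otimes k(b)$ that vanishes on $U_b$ vanishes on all of the reduced scheme $X_b$, so it is zero by \eqref{eq:injective}. Thus $U_b\to Z_b$ has dense image. Every generic point of $Z_b$ is therefore the image of a generic point of $X_b$, which proves (2).
\end{proof}

\subsection{Log canonical models of families}

Suppose that $X\to B$ is a marked family with normal generic fiber; then $X$ is normal by Serre's criterion. A \emph{log canonical model of $(X,\Delta)\to B$} is a birational contraction $\phi\colon X\dashrightarrow Z$ over $B$ such that $(Z,\Delta_Z)\to B$ is stable and \eqref{eq:model} holds over the smooth locus of $B$. The last condition says that $K_{X/B}+\Delta-\phi^*(K_{Z/B}+\Delta_Z)$ is effective and $\phi$-exceptional, so $Z$ is the ample model of $K_{X/B}+\Delta$ over $B$. The definition is unaffected by small modifications of $X$, and it agrees with that of \cite[Definition 4.11 and Remark 4.12]{MZ23}.

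\begin{coro}\label{cor:real}
Let $(X,\va D)\to B$ be locally stable and let $\mathbf 0<\vb\le\va$, with real entries.
\begin{enumerate}
\item If $X_\eta$ is normal and $(X_\eta,\vb D_\eta)$ has a log canonical model, then so does $(X,\vb D)\to B$.
\item If $(X_\eta,\vb D_\eta)$ is stable, then it extends to a stable family over $B$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $Z_\eta$ be the log canonical model in case (1), and $X_\eta$ in case (2). Mark it by the pushforwards of the $D_h$, and extend it to a stable family $(Z',\vb\Delta')$ over an alteration $B'$. Consider the following conditions on $(\va,\vb)$: the inequality $\vb\le\va$, the local stability of $(X,\va D)$ and of $(Z',\vb\Delta')$, and in case (1) the inequalities \eqref{eq:model} for $X_\eta\dashrightarrow Z_\eta$. By Lemma \ref{lem:basic}(4) they define a rational polytope. Choose a rational point $(\va',\vb')$ of it, so close to $(\va,\vb)$ that $\vb'>\mathbf 0$ and $(Z',\vb'\Delta')$ is stable. Then
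\[
R(Z_\eta,\vb'\Delta_\eta)=R(X_\eta,\vb'D_\eta)\subseteq R(X_\eta,\va'D_\eta),
\]
and Theorem \ref{thm:extension} yields a stable family $(Z,\vb'\Delta)\to B$. Its pullback to $B'$ is $Z'$ by Lemma \ref{lem:basic}(2), so $(Z,\vb\Delta)\to B$ is stable by Lemma \ref{lem:basic}(3).

In case (1), the map $X\dashrightarrow Z$ is a birational contraction by Theorem \ref{thm:extension}(2). Inequality \eqref{eq:model} holds for vertical divisors by Lemma \ref{lem:vertical}, and for the others by the choice of $Z_\eta$.
\end{proof}

\section{Finiteness of ample models}\label{sec:chambers}

In this section we construct the chambers over a proper base. Only the generic fiber of the original family matters here. So we let $(X;D_1,\dots,D_n)$ be a marked family over $\Spec\kappa$ and $\cP\subseteq(0,1]^n$ a rational polytope, and assume one of the following.
\begin{enumerate}
\item[(N)] For some $\va$, the pair $(X,\va D)$ is log canonical and has a log canonical model, and every $\vb\in\cP$ is admissible.
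\item[(S)] The pair $(X,\vb D)$ is stable for every $\vb\in\cP$.
\end{enumerate}
By the \emph{$\vb$-model} we mean the log canonical model of $(X,\vb D)$ in case (N), which exists by Theorem \ref{thm:lower}, and $(X,\vb D)$ itself in case (S). It is marked by the pushforwards of the $D_h$, and it comes with a birational map from $X$.

\begin{thm}\label{thm:chambers}
There exist a normal projective variety $\oB$ with $k(\oB)$ finite over $\kappa$, a finite rational polyhedral decomposition $\cP=\bigcup_i\cP_i$, and marked families $(\oZ_i;\oDelta_i)\to\oB$ with birational maps from $X_{k(\oB)}$ to their generic fibers, such that:
\begin{enumerate}
\item for every $\vb\in\cP_i^\circ$, the family $(\oZ_i,\vb\oDelta_i)\to\oB$ is stable and extends the $\vb$-model;
\item if $\cP_j$ is a face of $\cP_i$, the natural map is a morphism $\orho\colon\oZ_i\to\oZ_j$ with $\orho_*\cO_{\oZ_i}=\cO_{\oZ_j}$ and $\orho_*\oDelta_i=\oDelta_j$, and for rational $\vc\in\cP_j^\circ$ we have
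\[
K_{\oZ_i/\oB}+\vc\oDelta_i=\orho^*(K_{\oZ_j/\oB}+\vc\oDelta_j).
\]
\end{enumerate}
\end{thm}

We first encode the whole polytope in one pair. Write $\cP$ as the convex hull of rational points $\vv_0,\dots,\vv_r$, with $r\ge1$. Choose an integer $q>0$ such that each $q\vv_j$ is integral and, in case (S), each $q(K_X+\vv_jD)$ is Cartier. On $\bP^r$ take
\[
\Theta=\{y_0\cdots y_r=0\}+\tfrac1q\{y_0+\dots+y_r=0\},\qquad \tau=\bigwedge_{j=1}^r d\log(y_j/y_0).
\]
Then $(\bP^r,\Theta)$ is a log smooth stable pair, and $R(\bP^r,\Theta)_{ql}$ has the basis
\[
\theta_\vm=\frac{y^\vm}{(y_0+\dots+y_r)^l}\,\tau^{ql},\qquad \vm\in\mathbb Z_{\ge0}^{r+1},\quad|\vm|:=\sum m_j=l.
\]
Note that $\theta_\vm\theta_{\vm'}=\theta_{\vm+\vm'}$. For $l\ge1$, put $\vv(\vm)=\sum m_j\vv_j/|\vm|\in\cP$ and
\[
C_l=\bigoplus_{|\vm|=l}R(X,\vv(\vm)D)_{ql}\cdot\theta_\vm.
\]
This is a space of forms of weight $ql$ on $X\times\bP^r$.

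\begin{lemma}\label{lem:onepair}
There is a stable pair $(P,\Xi)$ with rational coefficients, birational to $X\times\bP^r$, such that $R(P,\Xi)_{ql}=C_l$ for all $l\ge1$.
\end{lemma}

\begin{proof}
Let $F$ be a prime component of $\sum D_h$, with local equation $t$ at its generic point. Put
\[
\beta_j=\coeff_F(\vv_jD),\qquad\beta_F=\min_j\beta_j>0,\qquad w_j=q(\beta_j-\beta_F)\in\mathbb Z_{\ge0}.
\]
Let $\widetilde F$ be the divisor over $X\times\bP^r$ that becomes $F\times\bP^r$ after the birational substitution $y_j=t^{w_j}y'_j$. The substitution preserves $\omega\wedge\tau$ for every top form $\omega$ on $X$, because $\omega\wedge dt=0$. Also $\sum t^{w_j}y'_j$ does not vanish along $t=0$, because some $w_j$ is zero. Hence, for forms $s_\vm$ of weight $ql$ on $X$,
\begin{equation}\label{eq:gauss}
\ord_{\widetilde F}\Bigl(\sum_{|\vm|=l}s_\vm\theta_\vm\Bigr)+ql\beta_F=\min_\vm\Bigl(\ord_F(s_\vm)+q\sum_jm_j\beta_j\Bigr).
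\end{equation}
Thus all the conditions along $F$ in the definition of $C_l$ amount to the single condition $\ord_{\widetilde F}\ge-ql\beta_F$.

\emph{Case} (N). Let $D^+$ be the coefficientwise maximum of the $\vv_jD$. By Theorem \ref{thm:lower} the pair $(X,D^+)$ has a log canonical model, and hence so does $(X,D^+)\times(\bP^r,\Theta)$. Let $Y\to X\times\bP^r$ be a normal projective birational model containing all the $\widetilde F$. Give it the boundary formed by the strict transform of the product boundary and the reduced exceptional divisor. This pair has the same log canonical model, so its space of forms of weight $ql$ is $\bigoplus_\vm R(X,D^+)_{ql}\,\theta_\vm$.

Now lower the coefficient of each $\widetilde F$ to $\beta_F$. By \eqref{eq:gauss}, the space of forms becomes $C_l$. The support of the boundary has not changed. The new log canonical divisor is big: since each $K_X+\vv_jD$ is big, for sufficiently divisible $l$ the ratios of elements of $C_l$ include a transcendence basis of $\kappa(X)$ and nonzero $\kappa(X)$-multiples of all $(y_j/y_0)^l$. So Theorem \ref{thm:lower} applies again, and we let $(P,\Xi)$ be the resulting log canonical model.

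\emph{Case} (S). Let $L_j=\cO_X(q(K_X+\vv_jD))$ and $P=\Proj_X\Sym(\bigoplus_jL_j\,y_j)$. Then $P$ is demi-normal, $\cO_P(1)$ is ample, and $y^\vm\mapsto\theta_\vm$ identifies $H^0(P,\cO_P(l))$ with $C_l$. Over the Gorenstein locus $X^0$ of $X\setminus\bigcup D_h$ we have $P=X^0\times\bP^r$. The only prime divisors of $P$ outside this open set are the preimages of the divisors $F$, and these are the $\widetilde F$.

Let $\Xi$ be the closure of $X^0\times\Theta$ plus $\sum\beta_F\widetilde F$. By \eqref{eq:gauss}, the above identification gives $\cO_P(1)\cong\cO_P(q(K_P+\Xi))$ in codimension one, and hence everywhere. It remains to see that $(P,\Xi)$ is slc. Given a divisor $E$ over $P$, for large $l$ some $s_\vm\theta_\vm\in C_l$ generates $\cO_P(l)$ at its center. This is also a form of the slc pair $(X,\vv(\vm)D)\times(\bP^r,\Theta)$. By \eqref{eq:order}, we get $ql\cdot a(E,P,\Xi)=\ord_E(s_\vm\theta_\vm)\ge-ql$.
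\end{proof}

The last step of the next proof is the familiar passage from a finitely generated multigraded algebra to a chamber decomposition; compare \cite{Tha96} and \cite[Section 4]{ELMNP06}.

\begin{proof}[Proof of Theorem \ref{thm:chambers}]
\emph{Step 1: the base.}
Choose a projective resolution $W$ of the normalization of $X$ and a reduced simple normal crossing divisor $\Sigma$ on it, such that $K_W+\Sigma$ is ample and $W\setminus\Sigma$ is an open subset of $X\setminus\bigcup D_h$. Applying \eqref{eq:order} to $(X,\va D)$ in case (N), and to $(X,\vb D)$ in case (S), we find that $R(X,\vb D)\subseteq R(W,\Sigma)$ for all $\vb\in\cP$. By Lemma \ref{lem:basic}(1), after a finite extension of $\kappa$ the pair $(W,\Sigma)$ extends to a disjoint union $(\oW,\oSigma)\to\oB$ of stable families over a normal projective variety. We replace $\kappa$ by $k(\oB)$ and set
\[
\cR(\vb)=R(X,\vb D)\cap\cR(\oW/\oB,\oSigma).
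\]
For every rational $\vb\in\cP$, Theorem \ref{thm:extension} extends the $\vb$-model to a stable family $(\oZ_\vb,\vb\oDelta_\vb)$ over this same base $\oB$. Its canonical algebra agrees with $\cR(\vb)$ in sufficiently divisible degrees.

\medskip
\noindent\emph{Step 2: generators.}
Apply Theorem \ref{thm:extension} to $(\oW,\oSigma)\times(\bP^r,\Theta)\to\oB$ and the pair $(P,\Xi)$. We obtain a stable family whose canonical algebra, in sufficiently divisible degrees $ql$, is
\[
\bigoplus_{|\vm|=l}\cR(\vv(\vm))_{ql}\cdot\theta_\vm.
\]
For a sufficiently divisible $N=qe$, the part of degree $N$ generates all the parts of degree divisible by $N$. Let $\Lambda=\{\vv(\vm):|\vm|=e\}$, a finite set with convex hull $\cP$. If $\vb\in\cP$ is rational and $l$ is sufficiently divisible, then $\vb=\vv(\vm)$ for some $\vm$ with $|\vm|=le$. Comparing coefficients of $\theta_\vm$, we see that $\cR(\vb)_{lN}$ is locally generated by products
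\begin{equation}\label{eq:products}
s_1\cdots s_l,\qquad s_u\in\cR(\lambda_u)_N,\quad\lambda_u\in\Lambda,\quad\lambda_1+\dots+\lambda_l=l\vb.
\end{equation}

\noindent\emph{Step 3: the chambers.}
Cut $\cP$ into closed cells $\cP_i$ by finitely many rational hyperplanes, so that the convex hull of every subset of $\Lambda$ is a union of cells. Let $\vb\in\cP_i^\circ$ and $\vc\in\cP_i$ be rational, and let $z\in\oZ_\vb$. Write $K(\lambda)=K_{\oZ_\vb/\oB}+\lambda\oDelta_\vb$. By ampleness, some product \eqref{eq:products} generates $\cO(lNK(\vb))$ near $z$.

Each factor $s_u$ is a section of $\cO(NK(\lambda_u))$. On the generic fiber this holds because the $\vb$-model is $X$ or a birational contraction of $X$, and along vertical divisors it holds by Lemma \ref{lem:vertical}. Since the product is a generator, each $s_u$ is a generator at all points of codimension at most one near $z$. The convex hull of the $\lambda_u$ contains $\vb$, so it contains $\cP_i$ and in particular $\vc$. Hence some monomial in the $s_u$ lies in $\cR(\vc)_m$ for some $m>0$. As $\oZ_\vb$ is $S_2$, this monomial generates $\cO(mK(\vc))$ near $z$.

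By quasi-compactness, for sufficiently divisible $m$ the sheaf $\cO(mK(\vc))$ is a line bundle generated by $\cR(\vc)_m$. The same linear system embeds $\oZ_\vc$. Therefore the natural birational map is a morphism $\orho\colon\oZ_\vb\to\oZ_\vc$, and $K(\vc)=\orho^*(K_{\oZ_\vc/\oB}+\vc\oDelta_\vc)$. It pushes markings to markings, as both come from the $D_h$. It is an isomorphism over every point of codimension one: such a point is either normal, or lies on the generic fiber in case (S). Since $\oZ_\vc$ is $S_2$, we get $\orho_*\cO_{\oZ_\vb}=\cO_{\oZ_\vc}$.

If $\vc\in\cP_i^\circ$, then $\orho$ is an isomorphism by symmetry. This defines $(\oZ_i;\oDelta_i)$, and proves (2) as well as (1) for rational $\vb$. Any $\vb\in\cP_i^\circ$ is a convex combination of rational points of $\cP_i^\circ$. Stability and \eqref{eq:model} are preserved by convex combinations, so (1) holds in general.
\end{proof}

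\section{Wall-crossing morphisms}\label{sec:wall}

It remains to transfer Theorem \ref{thm:chambers} from $\oB$ to the stacks $\cM_\vb$, which need not be normal. For this we descend the morphisms $\orho$. The use of seminormality in the next proof comes from \cite[Lemmas 4.2--4.4]{MZ23}. For the markings we use Mumford's determinantal construction of the divisor of a sheaf; see \cite{KM76}.

\begin{lemma}\label{lem:contraction}
Let $\varphi\colon S'\to S$ be a proper surjection of reduced $k$-schemes that takes generic points to generic points. Let $f\colon(X,\vc D)\to S$ be locally stable, with $\vc>\mathbf 0$ rational, and let $(X',\vc D')$ be its pullback. Suppose that $\rho'\colon X'\to Y'$ is a birational $S'$-morphism to a stable family $(Y',\vc\Delta')\to S'$, with
\[
\rho'_*\cO_{X'}=\cO_{Y'},\qquad\rho'_*D'_h=\Delta'_h,\qquad K_{X'/S'}+\vc D'=\rho'^*(K_{Y'/S'}+\vc\Delta').
\]
Then $K_{X/S}+\vc D$ is semiample over $S$. Its ample model $\rho\colon X\to Y$ pulls back to $\rho'$, and $(Y,\vc\,\rho_*D)\to S$ is a stable family that pulls back to $(Y',\vc\Delta')$.
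\end{lemma}

\begin{proof}
Let $L=\cO_X(m(K_{X/S}+\vc D))$ and $A=\cO_{Y'}(m(K_{Y'/S'}+\vc\Delta'))$, with $m$ sufficiently divisible. Let $s'\in S'$ be a closed point over $s$. The surjection $X_s\to Y'_{s'}$ has connected fibers, reduced source and demi-normal, hence seminormal, target. The finite part of its Stein factorization is bijective and therefore an isomorphism. So $h^0(X_s,L^l)=h^0(Y'_{s'},A^l)$ for all $l\ge1$. This number is locally constant on $S'$ by Serre vanishing, and hence on $S$.

As $S$ is reduced, the sheaves $f_*L^l$ are locally free and commute with base change \cite[Section 5]{Mum70}. They pull back to the direct images of the $A^l$. By Nakayama's lemma, $L$ is $f$-generated and $\bigoplus_lf_*L^l$ is generated in degree one. We obtain $\rho\colon X\to Y=\Proj_S\bigoplus_lf_*L^l$, which pulls back to $\rho'$. Here $Y$ is flat over $S$ and $\rho_*\cO_X=\cO_Y$.

Next we check conditions (a)--(c) of Section \ref{ss:families} for $\Delta_h=\rho_*D_h$. Condition (a) follows from $\Supp\Delta_h\subseteq\rho(\Supp D_h)$ and the semicontinuity of fiber dimension. Let $y$ be a generic point of $Y_s\cap\Supp\Delta_h$. For dimension reasons, the points of $\Supp D_h$ above $y$ are generic points of $X_s\cap\Supp D_h$. So, over a neighborhood of $y$, the divisor $D_h$ is Cartier, flat over $S$ and finite over $Y$. In particular, $\rho'$ contracts no component of $D'_h$ that meets the fiber over $y\in Y'_{s'}$. Thus $y\in\Supp\Delta'_h$, and $Y_s=Y'_{s'}$ is smooth at $y$. This is (b).

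The module $M=(\rho_*\cO_{D_h})_y$ is flat over $S$, and $M\otimes k(s)$ has finite length over the discrete valuation ring $\cO_{Y_s,y}$. Choose a surjection $\cO_{Y,y}^N\to M$. By flatness, its kernel restricts on $Y_s$ to a free module of rank $N$, so the kernel has $N$ generators. Hence $M$ is the cokernel of a square matrix $\mu$, and $\det\mu$ is nonzero in $\cO_{Y_s,y}$. Near $y$, the equation $\det\mu=0$ defines a Cartier divisor flat over $S$. Its generic points lie over generic points of $S$. The local rings of $Y$ at these points are discrete valuation rings, so the order of $\det\mu$ there is the length of $\rho_*\cO_{D_h}$. Thus this Cartier divisor is $\Delta_h$, which proves (c).

Finally, $\Delta_h$ pulls back to $\Delta'_h$, as one sees on the generic fibers. Stability follows from Lemma \ref{lem:basic}(3).
\end{proof}

\begin{thm}\label{thm:wall}
Let $(X;D_1,\dots,D_n)\to B$ be a marked family over a normal variety whose generic fiber satisfies {\rm(N)} or {\rm(S)} for a rational polytope $\cP$. Assume that for each $\vb\in\cP$ the $\vb$-model extends to a stable family $(Z_\vb,\vb\Delta_\vb)\to B$. Then the conclusions of Theorem \ref{main:wall} hold.
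\end{thm}

\begin{proof}
Take $\oB$ and the $\cP_i$ from Theorem \ref{thm:chambers}, and let $\vb\in\cP_i^\circ$. Since $\oB$ is proper, the family $(\oZ_i,\vb\oDelta_i)$ defines a proper surjection $\oB\to\cM_\vb$. For an affine \'etale chart $S\to\cM_\vb$, the morphism $S'=S\times_{\cM_\vb}\oB\to S$ is a proper surjection of reduced schemes that takes generic points to generic points.

For (1) we argue as in \cite[Corollary 4.10]{ABIP23} and \cite[Lemma 6.1]{MZ23}. Let $\vb'\in\cP_i^\circ$. By Lemma \ref{lem:basic}(3), the universal family over $\cM_\vb$ is stable for the coefficients $\vb'$ too. It defines a morphism $\cM_\vb\to\cK_{\vb'}$ compatible with the maps from $\oB$, and hence a morphism $\cM_\vb\to\cM_{\vb'}$. Exchanging $\vb$ and $\vb'$ gives its inverse. Pulling back to $B$, we see that $(Z_\vb,\vb'\Delta_\vb)$ is stable. Its generic fiber is the $\vb'$-model, as can be checked over $k(\oB)$. So it is $(Z_{\vb'},\vb'\Delta_{\vb'})$, by Lemma \ref{lem:basic}(2).

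For (2), choose a rational $\vc\in\cP_j^\circ$. The universal family $\cX_i\to\cM_i$ is stable for all coefficients in $\cP_i^\circ$, so it is locally stable for $\vc$ by Lemma \ref{lem:basic}(4). On each chart, Lemma \ref{lem:contraction} applies with $\rho'$ the pullback of $\orho$. Ample models commute with \'etale base change, so we obtain a morphism $\rho\colon\cX_i\to\cY$ to a stable family over $\cM_i$ with coefficients $\vc$, which pulls back to $\orho$ over $\oB$. Since $\oB$ surjects onto the reduced stack $\cM_i$, the moduli map of $\cY$ factors through $\cM_j$. We call it $\alpha_{ij}$, and $\rho$ is its lift. The pullback of $\cY$ to $B$ is a stable family that extends the $\vc$-model, so it is $Z_j$. This gives the required compatibility with $B$.

Let $\alpha$ be another such morphism, with lift $\sigma\colon\cX_i\to\alpha^*\cX_j$. By Lemma \ref{lem:basic}(2), the pullback of $\sigma$ to $\oB$ is $\orho$. So $\sigma$ contracts the fibers of $\rho$, and it factors uniquely through $\rho$ because $\rho_*\cO_{\cX_i}=\cO_\cY$. The induced map $\cY\to\alpha^*\cX_j$ of flat families is an isomorphism on fibers, hence an isomorphism. It respects the markings, since it does so over $\oB$. Thus $(\alpha,\sigma)\cong(\alpha_{ij},\rho)$.
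\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main:reduction}]
The divisors $\va D_\eta$ and $\vb D_\eta$ have the same support, so $(X_\eta,\vb D_\eta)$ has a log canonical model by Theorem \ref{thm:lower}. Existence over $B$ follows from Corollary \ref{cor:real}(1), and uniqueness from Lemma \ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:wall}]
The generic fiber satisfies (N). Apply Theorems \ref{main:reduction} and \ref{thm:wall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:slc}]
The generic fiber satisfies (S), so Theorem \ref{thm:wall} gives the chambers and the morphisms $\alpha_{ij}$. These are dominant and therefore lift to the normalizations.

Let $\va\ge\vb$. The generic fiber of the universal family over $\cN_\va$ is stable for the coefficients $\vb$. By Corollary \ref{cor:real}(2), it extends to a stable family with these coefficients over each connected \'etale chart. The extensions glue by Lemma \ref{lem:basic}(2). They define a dominant morphism $\cN_\va\to\cM_\vb$, and we let $r_{\va,\vb}$ be its lift to $\cN_\vb$.

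On dense open substacks of $\cM_\va$ and $\cM_\vb$, the universal families are stable for both vectors. There $r_{\va,\vb}$ only changes the coefficients, and changing them back gives a rational inverse. So $r_{\va,\vb}$ is birational; compare \cite[Proposition 7.7]{ABIP23}. Likewise, $r_{\vb,\vc}\circ r_{\va,\vb}$ and $r_{\va,\vc}$ classify stable families with the same generic fiber, so they agree by Lemma \ref{lem:basic}(2).
\end{proof}

We end with two comments on the form of the statements.

\begin{rem}\label{rem:unique}
The coarse spaces of the $\cM_i$ are reduced, separated and dominated by $B$. So on coarse spaces $\alpha_{ij}$ is determined by its compatibility with $B$. On stacks one has to remember the lift. For example, let $B$ be a point, $X$ a curve of genus two, $D$ a Weierstrass point and $\cP=[\frac12,1]$. Every $\cM_i$ is then the classifying stack of the nontrivial group $\operatorname{Aut}(X,D)$, and every endomorphism of this group gives a morphism compatible with $B$.
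\end{rem}

\begin{rem}
The coefficients in Theorem \ref{main:slc} have to be positive for $r_{\va,\vb}$ to be birational. Setting a coefficient to zero forgets the corresponding marking, as in the morphism $\overline{\cM}_{g,1}\to\overline{\cM}_g$.
\end{rem}

\end{document}
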